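\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tGL}{\widetilde{GL}{}^+(4,\R)}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Fr}{Fr}
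\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Families of homology tori without gauge theory]{Spin obstructions for families of homology tori, without gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adachi used Seiberg--Witten theory to compare two obstructions attached to a smooth family $\XX$ of homology 4-tori with odd determinant: the obstruction to a spin structure along the fibers, and the obstruction to a spin structure on the bundle $\cH^+(\XX)$ of self-dual harmonic 2-forms. He showed that they become canonically isomorphic over the Albanese bundle.

We give a short topological proof of this theorem, including its functoriality. The proof uses the odd degree of the Albanese map and the spin bordism of circles.

We also show that the passage to the Albanese bundle is necessary in general, but is unnecessary for one distinguished spin structure.
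\end{abstract}

\maketitle

\section{Introduction}

Since the work of Ruberman \cite{Ruberman}, gauge theory has produced many constraints on smooth families of 4-manifolds. One of them is due to Baraglia--Konno \cite{BK}: if a family $\XX\to B$ of homotopy $K3$ surfaces has a spin structure along the fibers, then the bundle $\cH^+(\XX)$ of self-dual harmonic 2-forms has $w_2=0$. Adachi \cite{Adachi1} refined this to a canonical isomorphism between the two $O(1)$-gerbes that obstruct these spin structures. In \cite{Adachi2} he obtained such an isomorphism for homology tori with odd determinant. The aim of the present paper is to prove the latter result by elementary differential topology.

By a homology 4-torus we mean a closed oriented smooth 4-manifold $X$ with $H_*(X;\Z)\cong H_*(T^4;\Z)$. Its determinant is
\[
\det X=|\langle\alpha_1\cup\alpha_2\cup\alpha_3\cup\alpha_4,[X]\rangle|,
\]
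where $\alpha_1,\dots,\alpha_4$ is any basis of $H^1(X;\Z)$. Adachi's isomorphism is defined over a torus bundle $\pi\colon\Alb(\XX)\to B$, which we recall in Section~\ref{sec:alb}. He leaves open whether it exists over $B$ itself, and we return to this question in Section~\ref{sec:descent}.

\subsection{Main results}

Throughout, $X$ is a homology 4-torus with odd determinant and $\fs$ is a spin structure on $X$, regarded as a lift of the oriented frame bundle to $\tGL$. We put
\[
G=\Diff^+(X,[\fs]),\qquad \tG=\Diff^+(X,\fs).
\]
Here $G$ consists of the orientation-preserving diffeomorphisms that fix the isomorphism class of $\fs$. An element of $\tG$ is such a diffeomorphism together with a lift of its differential to $\fs$, so $\tG\to G$ is a double cover. For every double cover of groups we denote the nontrivial element of the kernel by $-1$.

A \emph{family} is a principal $G$-bundle $\cE$ over a paracompact Hausdorff space $B$, together with a continuous family of Riemannian metrics on $\XX=\cE\times_GX$. A \emph{map of families} is a $G$-equivariant map $\cE'\to\cE$ that induces isometries between the fibers of $\XX'$ and $\XX$. A construction is \emph{functorial} if maps of families induce maps of its output, compatibly with composition.

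Applied to the universal bundle $EG\to BG$, the following is the main theorem of \cite{Adachi2}.

\begin{theorem}[{\cite[Theorem 1.1]{Adachi2}}]\label{thm:main}
Every family determines a canonical principal $\tG\times_{\Z/2}Spin(3)$-bundle $Q\to\Alb(\XX)$ lifting the principal $G\times SO(3)$-bundle
\[
\pi^*\bigl(\cE\times_B\Fr^{SO}(\cH^+(\XX))\bigr).
\]
The construction is functorial.
\end{theorem}

Let $\alpha(\XX,\fs)\in H^2(B;\Z/2)$ denote the obstruction to lifting $\cE$ to a principal $\tG$-bundle.

\begin{corollary}[{\cite[Corollary 1.2]{Adachi2}}]\label{cor:w2}
Every family satisfies
\[
\pi^*\alpha(\XX,\fs)=\pi^*w_2(\cH^+(\XX))\in H^2(\Alb(\XX);\Z/2).
\]
\end{corollary}

Theorem~\ref{thm:main} also has a formulation in terms of spin structures. It is stated in \cite{Adachi2} for contractible $B$, an assumption we do not need.

\begin{theorem}[{\cite[Theorem 1.3]{Adachi2}}]\label{thm:spin}
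A lift $\tilde\cE$ of $\cE$ to a principal $\tG$-bundle canonically determines a spin structure $\ft$ on $\pi^*\cH^+(\XX)$. A $\tG$-equivariant map $\tilde\cE'\to\tilde\cE$ covering a map of families induces a map of spin structures $\ft'\to\ft$, compatibly with composition. The automorphisms $+1$ and $-1$ of $\tilde\cE$ induce $+1$ and $-1$ on $\ft$, respectively.
\end{theorem}

The application to Dehn twists comes out of the same argument. It follows from a theorem of Qiu \cite{Qiu}, whose proof uses families Bauer--Furuta invariants in the manner of Kronheimer--Mrowka \cite{KM}. It is reproved in \cite[Theorem 1.4]{Adachi2}.

\begin{theorem}\label{thm:dehn}
The boundary Dehn twist of $X\setminus\Int D^4$ is nontrivial in the smooth mapping class group relative to the boundary.
\end{theorem}

\subsection{Outline of the proof}

The cup product identifies $\cH^+$ with $\Lambda^+H_1(X;\R)$. It is therefore enough to carry spin structures from the tangent bundle of $X$ to the vector space $H_1(X;\R)$. Let $\Gamma$ be the group of all lifts of elements of $G$ to the universal abelian cover $\hat X$. Over $\Alb(\XX)$, the structure group of the family lifts tautologically to $\Gamma$. Thus we only need a homomorphism that converts spin lifts of $\gamma\in\Gamma$ on $\hat X$ into spin lifts on $H_1(X;\R)$.

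Given a spin lift of each kind, we extend the Albanese map $\hat X\to H_1(X;\R)$ over the two mapping tori of $\gamma$. Its zero set is a closed spin 1-manifold, and we say that the two lifts match if this 1-manifold bounds. A pair of pants shows that matching is compatible with composition. The Albanese map has odd degree, so each lift of one kind matches exactly one lift of the other kind. This gives the homomorphism.

The proof in \cite{Adachi2} uses finite-dimensional approximation of the Seiberg--Witten map, an equivariant form of Kuiper's theorem, the families wall-crossing formula, the families index theorem, and the determinant line construction of \cite{Adachi1}. We use none of these. Apart from the Hodge theory needed to state the theorem, our tools are transversality and the two facts on spin structures listed in Section~\ref{sec:lift}. On the other hand, our method says nothing about $K3$ surfaces, or about the mod 2 Seiberg--Witten invariants computed in \cite{RS} and \cite[Section 5]{Adachi2}. We do not compare our lift with Adachi's.

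The ingredients have precedents. Counting framed circles modulo 2 goes back to Pontryagin \cite{Pontryagin}. Konstantis \cite{Konstantis} applied this count to zero sets of sections of rank $n$ bundles over spin $(n+1)$-manifolds, and Jung--Rot \cite{JR} extended his work. Our invariant is this count on a noncompact mapping torus. Spin bordism of mapping tori is a familiar source of homomorphisms on mapping class groups; see Heap \cite{Heap}. The Albanese torus without a base point is taken from \cite{Adachi2}, where it is credited to Furuta.

\subsection{Organization of the paper}

Section~\ref{sec:alb} describes $\Alb(\XX)$ and $\cH^+(\XX)$ in terms of first homology. Section~\ref{sec:lift} constructs the homomorphism, and Section~\ref{sec:proofs} deduces the results above. Section~\ref{sec:descent}, on descent to $B$, is not needed for the rest.

\section{The abelian cover and the Albanese bundle}\label{sec:alb}

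This section introduces the group $\Gamma$ and rewrites the two bundles that appear in Theorem~\ref{thm:main}.

\subsection{Equivariant maps}

Put $L=H_1(X;\Z)$ and $V=H_1(X;\R)$. Identify $V$ with $\R^4$ by a basis of $L$ whose dual basis satisfies $\langle\alpha_1\cup\dots\cup\alpha_4,[X]\rangle>0$. Let $\hat X\to X$ be the universal abelian cover, and write its deck transformations as $x\mapsto x+\ell$ for $\ell\in L$.

Let $\Gamma$ be the group of diffeomorphisms $\gamma$ of $\hat X$ that cover an element $\bar\gamma\in G$. Then $\Gamma\to G$ is a covering homomorphism with kernel $L$. If $\rho(\gamma)$ denotes the action of $\bar\gamma$ on $V$, then
\[
\gamma(x+\ell)=\gamma(x)+\rho(\gamma)\ell .
\]
Since $\bar\gamma$ preserves $[X]$ and $\det X\neq0$, we have $\rho(\gamma)\in GL^+(4,\R)$.

\begin{definition}
A smooth map $F\colon\hat X\to V$ is \emph{equivariant} if $F(x+\ell)=F(x)+\ell$ for all $x$ and $\ell$. It is an \emph{Albanese map} for a metric $g$ on $X$ if
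\[
\langle [h],F(y)-F(x)\rangle=\int_x^yh
\]
for all $x,y\in\hat X$ and all $g$-harmonic 1-forms $h$ on $X$.
\end{definition}

Closed 1-forms on $X$ become exact on $\hat X$. Hence there is exactly one Albanese map with a prescribed value at a given point, and it is equivariant. If $F$ is equivariant, so is $\rho(\gamma)^{-1}F\gamma$. If $F$ is an Albanese map for $g$, then $\rho(\gamma)^{-1}F\gamma$ is one for $\bar\gamma^*g$.

\begin{lemma}\label{lem:odd}
If $0$ is a regular value of an equivariant map $F$, then $F^{-1}(0)$ consists of an odd number of points.
\end{lemma}

\begin{proof}
The map $F$ covers a map $a\colon X\to V/L$, and $F^{-1}(0)$ projects bijectively onto $a^{-1}(0)$. Since $a$ induces the identity on $H_1$, its degree is $\det X$.
\end{proof}

\subsection{The Albanese bundle}

Identify $V/L$ with $\Hom(H^1(X;\Z),U(1))$. In \cite[Definition 2.1]{Adachi2}, the torus $\Alb(X,g)$ is the quotient of $X\times V/L$ by the relation $(x,u)\sim(y,u+\int_x^y)$, where $\int_x^y$ is integration of $g$-harmonic 1-forms along a path from $x$ to $y$. The equivalence classes are exactly the graphs of the maps $X\to V/L$ covered by Albanese maps. In other words,
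\[
\Alb(X,g)=\{\text{Albanese maps for }g\}/L .
\]
For a family with metrics $g_b$, the tori $\Alb(\XX_b,g_b)$ form the bundle $\pi\colon\Alb(\XX)\to B$. Evaluation along a local section of $\XX$ gives a local trivialization.

\begin{lemma}\label{lem:P}
Every family functorially determines a principal $\Gamma$-bundle $P\to\Alb(\XX)$ with $P/L=\pi^*\cE$.
\end{lemma}

\begin{proof}
Regard $e\in\cE_b$ as a diffeomorphism $X\to\XX_b$. Let $P$ be the space of pairs $(e,F)$, where $e\in\cE_b$ for some $b$ and $F$ is an Albanese map for $e^*g_b$. The group $\Gamma$ acts on it by
\[
(e,F)\cdot\gamma=(e\bar\gamma,\ \rho(\gamma)^{-1}F\gamma).
\]
Send $(e,F)$ to the class of $F$ in $\Alb(X,e^*g_b)$, which $e$ identifies with $\Alb(\XX_b,g_b)$. This map is $\Gamma$-invariant. An element $\ell\in L$ sends $(e,F)$ to $(e,F+\ell)$, so $P/L=\pi^*\cE$.

To see that $P$ is a principal bundle, take a section $e$ of $\cE$ over an open set $U$ and a point $x_0\in\hat X$. Let $F_{b,v}$ be the Albanese map for $e(b)^*g_b$ with value $v$ at $x_0$. It depends continuously on $(b,v)$. The map $(b,v,\gamma)\mapsto(e(b),F_{b,v})\cdot\gamma$ identifies $P|_U$ with the $\Gamma$-bundle $(U\times V)\times_L\Gamma$ over $\Alb(\XX)|_U\cong U\times V/L$. Finally, a map of families $\phi$ acts by $(e,F)\mapsto(\phi(e),F)$.
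\end{proof}

\subsection{Self-dual harmonic forms}

Let $\cV=\cE\times_GV$ be the oriented vector bundle with fibers $H_1(\XX_b;\R)$. Give it the metric dual to the $L^2$ metric on harmonic 1-forms.

\begin{lemma}\label{lem:Hplus}
There is a functorial isometry $\Lambda^+\cV\cong\cH^+(\XX)$.
\end{lemma}

\begin{proof}
Use the metric to identify $\cV_b$ with $H^1(\XX_b;\R)$, and let $c\colon\Lambda^2\cV_b\to H^2(\XX_b;\R)$ be the cup product. The intersection form pulls back under $c$ to a positive multiple of the wedge product form. So it is positive definite on $c(\Lambda^+)$ and negative definite on $c(\Lambda^-)$, and both spaces have dimension 3. As $b_2(X)=6$, we get $b^+(X)=3$.

Let $\varphi\colon\Lambda^+\cV_b\to\cH^+(\XX_b)$ be $c$ followed by the projection $\cH^+\oplus\cH^-\to\cH^+$. A class of positive square does not lie in $\cH^-$, so $\varphi$ is injective and hence bijective. The required isometry is $\varphi(\varphi^*\varphi)^{-1/2}$.
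\end{proof}

We orient $\cH^+(\XX)$ by this isometry. The opposite convention gives the same theorems, because the rank is odd and so $-\mathrm{id}$ identifies the two frame bundles.

\section{Construction of the spin lift}\label{sec:lift}

The main step of the proof is the following proposition.

\begin{proposition}\label{prop:theta}
There is a canonical continuous homomorphism
\[
\theta\colon\Gamma\to\tG\times_{\Z/2}\tGL
\]
that lifts $\gamma\mapsto(\bar\gamma,\rho(\gamma))\in G\times GL^+(4,\R)$.
\end{proposition}

We use two standard facts; see \cite{Milnor}, \cite[Chapter II, \S1]{LM} and \cite[Chapter IV]{Kirby}.
\begin{itemize}
\item[(S1)] Orientations and spin structures on two of the bundles $E'$, $E''$, $E'\oplus E''$ determine an orientation and a spin structure on the third. Changing one of the two given spin structures by $u\in H^1(\,\cdot\,;\Z/2)$ changes the third by $u$.
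\item[(S2)] The circle has two spin structures, and exactly one of them bounds a disc. For a closed spin 1-manifold $Z$, let $[Z]\in\Z/2$ be the number of nonbounding components modulo 2. Then $[Z]$ is unchanged by reversing the orientation, and $[Z]=0$ if $Z$ is the boundary of a compact spin surface.
\end{itemize}

Consider the group
\[
K=\{(\gamma,\sigma,r)\in\Gamma\times\tG\times\tGL\mid \sigma\text{ lifts }\bar\gamma,\ r\text{ lifts }\rho(\gamma)\}.
\]
It is a fourfold cover of $\Gamma$, with kernel generated by
\[
\epsilon_1=(1,-1,1),\qquad\epsilon_2=(1,1,-1).
\]
Through $(\gamma,\sigma)$ it acts on $\hat X$ with the spin structure pulled back from $\fs$. Through $r$ it acts on the vector space $V$ with its spin structure $\tGL$. A flat $K$-bundle over a compact manifold $S$ therefore gives
\begin{itemize}
\item a smooth bundle $p\colon Y\to S$ with fiber $\hat X$, with a spin structure on the tangent bundle along the fibers $T_SY$;
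\item a spin vector bundle $W\to S$ with fiber $V$.
\end{itemize}
The transition functions preserve equivariance of maps $\hat X\to V$. We call a smooth map $F\colon Y\to W$ over $S$ \emph{admissible} if it is equivariant on every fiber, and both $F$ and its restriction over $\partial S$ are transverse to the zero section.

\begin{lemma}\label{lem:zero}
Admissible maps exist, and every admissible map over $\partial S$ extends to one over $S$. The zero set $Z$ of an admissible map is a compact manifold of dimension $\dim S$, whose boundary is the zero set over $\partial S$. A spin structure on $S$ induces one on $Z$, compatibly with passing to the boundary.
\end{lemma}

\begin{proof}
Fiberwise equivariant maps exist locally over $S$, and convex combinations of them are again fiberwise equivariant. A collar and a partition of unity thus give a fiberwise equivariant $F$ with the prescribed boundary values. Choose sections $w_1,\dots,w_N$ of $W$ that vanish on $\partial S$ and span every fiber over the interior. By parametric transversality, $F+\sum_it_i\,w_i\circ p$ is admissible for almost all $t\in\R^N$.

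An admissible map covers a map from a compact $X$-bundle over $S$ to a $V/L$-bundle over $S$. Its zero set $Z$ is identified with the preimage of the zero section under that map, so it is compact. Along $Z$, transversality gives isomorphisms
\begin{equation}\label{eq:split}
TZ\oplus p^*W\cong TY\cong p^*TS\oplus T_SY,
\end{equation}
well defined up to homotopy. By (S1) they define a spin structure on $Z$. Along $\partial Z$, an outward vector of $Z$ projects to an outward vector of $S$. So there \eqref{eq:split} is homotopic to the corresponding isomorphism for $\partial S$ plus a trivial line, which proves the last assertion.
\end{proof}

\begin{definition}\label{def:chi}
Given $k\in K$, take the flat $K$-bundle over $S^1$ with monodromy $k$, so that $Y$ and $W$ are the mapping tori of $k$. Give $S^1$ the bounding spin structure, and let $Z$ be the zero set of an admissible map. We set
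\[
\chi(k)=[Z]\in\Z/2 .
\]
\end{definition}

\begin{lemma}\label{lem:chi}
The map $\chi\colon K\to\Z/2$ is a well-defined continuous homomorphism, and $\chi(\epsilon_1)=\chi(\epsilon_2)=1$.
\end{lemma}

\begin{proof}
Let $S$ be the 2-sphere with some open discs removed. The spin structure of the sphere restricts to $S$ and induces the bounding one on each boundary circle. Take a flat $K$-bundle over $S$ and any admissible maps over the boundary circles. By Lemma~\ref{lem:zero} and (S2), the classes of their zero sets add up to $0$.

If $S$ is an annulus, this says that $\chi(k)$ does not depend on the admissible map. If $S$ is a pair of pants, it says that
\[
\chi(k_1)+\chi(k_2)+\chi(k_3)=0\quad\text{whenever }k_1k_2k_3=1 .
\]
This gives in turn $\chi(1)=0$, $\chi(k^{-1})=\chi(k)$ and $\chi(k_1k_2)=\chi(k_1)+\chi(k_2)$.

Any $k$ close to $1$ is joined to $1$ by a smooth path $(\gamma_t,\sigma_t,1)$ in $K$, constant near its ends. Then $W$ is the product spin bundle. The map $(t,x)\mapsto(t,\gamma_tx)$, lifted by $\sigma_t$, identifies $Y$ with $S^1\times\hat X$, respecting the deck transformations and the spin structure. Hence $\chi(k)=\chi(1)=0$, and $\chi$ is continuous.

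For $k=1,\epsilon_1,\epsilon_2$ we have $Y=S^1\times\hat X$ and $W=S^1\times V$. In all three cases use the admissible map $\mathrm{id}\times F$, where $F$ is an equivariant map with $0$ as a regular value. Then $Z=S^1\times F^{-1}(0)$ has an odd number of components, by Lemma~\ref{lem:odd}. Passing from $1$ to $\epsilon_1$ or $\epsilon_2$ changes the spin structure of $T_{S^1}Y$ or of $W$, respectively, by the pullback of the generator of $H^1(S^1;\Z/2)$. By (S1), this changes the spin structure of every component of $Z$. Hence $\chi(\epsilon_i)=\chi(1)+1=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
By Lemma~\ref{lem:chi}, $\ker\chi$ is an open subgroup of $K$, and $\ker\chi\to\Gamma$ is a double cover with kernel $\{1,\epsilon_1\epsilon_2\}$. So each $\gamma$ has exactly two lifts in $\ker\chi$, of the form $(\gamma,\sigma,r)$ and $(\gamma,-\sigma,-r)$. Put $\theta(\gamma)=[\sigma,r]$.
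\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the bundle of Lemma~\ref{lem:P}. By Proposition~\ref{prop:theta}, the associated bundle
\[
P\times_\theta\bigl(\tG\times_{\Z/2}\tGL\bigr)
\]
is a lift of
\[
P\times_\Gamma\bigl(G\times GL^+(4,\R)\bigr)=\pi^*\bigl(\cE\times_B\Fr^+(\cV)\bigr),
\]
where $\Fr^+$ denotes oriented frames. The part of it lying over orthonormal frames is a principal $\tG\times_{\Z/2}Spin(4)$-bundle.

The homomorphism $\Lambda^+\colon SO(4)\to SO(3)$ is covered by a projection
\[
Spin(4)=Spin(3)\times Spin(3)\to Spin(3),
\]
which sends $-1=(-1,-1)$ to $-1$. Extending the structure group along this projection gives a principal $\tG\times_{\Z/2}Spin(3)$-bundle $Q$. It lifts $\pi^*(\cE\times_B\Fr^{SO}(\Lambda^+\cV))$, and Lemma~\ref{lem:Hplus} identifies $\Lambda^+\cV$ with $\cH^+(\XX)$. Each step is functorial.
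\end{proof}

\begin{remark}
No choice has been made on the family. The cover $\hat X$ and the basis of $L$ belong to the model fiber and are fixed once, together with $\fs$. They do not affect the result. Indeed, two sets of such data are related by an isomorphism of covers and a change of basis, and we may lift the latter to $\tGL$. These identify the two versions of $P$, of $K$ and of the spin mapping tori, and hence of $\chi$ and $\theta$. The two versions of $Q$ are therefore isomorphic as lifts, by an isomorphism that is defined for all families at once and commutes with maps of families.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:w2}]
Lift the transition functions of $\cE$ to $\tG$ and those of $\cH^+(\XX)$ to $Spin(3)$. Their failures to be cocycles represent $\alpha$ and $w_2$. So the obstruction to a lift to $\tG\times_{\Z/2}Spin(3)$ is $\alpha+w_2$. By Theorem~\ref{thm:main}, it vanishes on $\Alb(\XX)$.
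\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
The map $Q\to\pi^*\cE$ is a principal $Spin(3)$-bundle, and $\tG$ acts on $Q$, commuting with $Spin(3)$. Define
\[
\ft=\bigl(\pi^*\tilde\cE\times_{\pi^*\cE}Q\bigr)/\tG,
\]
using the diagonal action. Since $\tG$ acts simply transitively on the fibers of $\tilde\cE$, this is a principal $Spin(3)$-bundle over $\Alb(\XX)$. The map $Q\to\pi^*\Fr^{SO}(\cH^+(\XX))$ is $\tG$-invariant, so it descends to $\ft$ and makes $\ft$ a spin structure. Functoriality follows from that of $Q$.

The automorphism $-1$ of $\tilde\cE$ covers the identity of $\cE$, so it sends $[\tilde e,q]$ to $[\tilde e\cdot(-1),q]=[\tilde e,q\cdot(-1)]$. The elements $-1\in\tG$ and $-1\in Spin(3)$ act on $Q$ in the same way. Hence the induced automorphism of $\ft$ is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dehn}]
The manifold $X$ does admit a spin structure. Indeed, the image of $\Lambda^2H^1(X;\Z)$ in $H^2(X;\Z)$ is an even sublattice of odd index $(\det X)^3$. So the intersection form is even, and $H_1(X;\Z)$ has no torsion.

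Rotating $D^4$ through a full turn, damped across a collar, gives an isotopy from $\mathrm{id}_X$ to the Dehn twist extended by the identity on $D^4$. Suppose that the twist is trivial relative to the boundary. Then this isotopy closes up to a loop $f_t$ in $G$ that fixes the center $x_0$ of $D^4$, and whose differential at $x_0$ generates $\pi_1(GL^+(4,\R))$.

Lift $f_t$ to a path $(\gamma_t,\sigma_t,1)$ in $K$ starting at $1$. Every $\gamma_t$ fixes the points over $x_0$, so the deck transformation $\gamma_1$ is the identity. The condition on the differential gives $\sigma_1=-1$. Thus the path ends at $\epsilon_1$, which contradicts Lemma~\ref{lem:chi}.
\end{proof}

\section{Descent to the base}\label{sec:descent}

We now address the question, left open in \cite[Section 1]{Adachi2}, whether the pullback to $\Alb(\XX)$ can be omitted. For arbitrary $\fs$ it cannot.

\begin{example}
Let $X=S^1\times T^3$ with a flat metric, and let $\XX=S^3\times T^3\to S^2$ be given by the Hopf fibration. The structure group acts by translations, so $\cH^+(\XX)$ is trivial. The invariant vector fields trivialize the tangent bundle along the fibers, and every class in $H^1(\XX;\Z/2)$ vanishes on a Hopf circle. Hence every spin structure along the fibers agrees with the Lie group spin structure along the first circle of $X$. If $\fs$ does not, then $\alpha(\XX,\fs)\neq0=w_2(\cH^+(\XX))$.
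\end{example}

There is, however, always one spin structure for which the answer is positive.

\begin{proposition}
Up to isomorphism, $X$ has exactly one spin structure $\fs_0$ for which $\theta$ is trivial on $L$. Its isomorphism class is preserved by every orientation-preserving diffeomorphism. For $\fs=\fs_0$, Theorem~\ref{thm:main}, Corollary~\ref{cor:w2} and Theorem~\ref{thm:spin} hold with $B$ in place of $\Alb(\XX)$.
\end{proposition}

\begin{proof}
Define $\kappa_\fs\in\Hom(L,\Z/2)=H^1(X;\Z/2)$ by $\kappa_\fs(\ell)=\chi(\ell,1,1)$. Then $\theta$ is trivial on $L$ if and only if $\kappa_\fs=0$.

The mapping torus $Y$ of the deck transformation $\ell$ has a natural map $q\colon Y\to X$, and the spin structure on $T_{S^1}Y$ is $q^*\fs$. For $u\in H^1(X;\Z/2)$, the class $q^*u$ is $u(\ell)$ times the pullback of the generator of $H^1(S^1;\Z/2)$. So replacing $\fs$ by $\fs+u$ has the same effect on $Y$ as multiplying $(\ell,1,1)$ by $\epsilon_1^{u(\ell)}$. By Lemma~\ref{lem:chi},
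\[
\kappa_{\fs+u}=\kappa_\fs+u .
\]
This proves that $\fs_0$ exists and is unique.

A lift to $\hat X$ of an orientation-preserving diffeomorphism $f$ identifies the mapping tori of $\ell$ and $f_*\ell$. It follows that $\kappa_{f^*\fs}=f^*\kappa_\fs$, and so $f^*\fs_0\cong\fs_0$.

Finally, for $\fs=\fs_0$ the homomorphism $\theta$ factors through $G=\Gamma/L$. The proofs in Section~\ref{sec:proofs} then apply with $\cE\to B$ in place of $P\to\Alb(\XX)$.
\end{proof}

\end{document}
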